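\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\HH}{HH}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ob}{ob}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}\newcommand{\cO}{\mathcal O}
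\newcommand{\so}{\mathfrak{so}}\newcommand{\fX}{\mathfrak X}

\begin{document}
\title{Symplectic automorphisms and zero-cycles on hyperk\"ahler varieties of $K3^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a projective hyperk\"ahler manifold of $K3^{[n]}$-type. Bloch's conjecture predicts that a symplectic birational automorphism of $X$ acts as the identity on $\CH_0(X)$. We prove this for every such automorphism that has determinant one on $H^2(X,\Z)$ and acts trivially on the discriminant group. There is no restriction on $X$ or on the order. It follows that the square of any symplectic birational automorphism acts trivially, and that $\Bir(X)$ acts on $\CH_0(X)$ through a finite abelian group. It also follows that the conjecture holds for all symplectic involutions, which solves a problem of Li, Yu and Zhang. We do not remove the two sign conditions in general. The proof combines twisted derived equivalences, the congruence subgroup property, and symmetric powers of noncommutative K3 surfaces.
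\end{abstract}

\section{Introduction}
Let $X$ be a complex projective hyperk\"ahler manifold with holomorphic symplectic form $\sigma$. A birational automorphism $f$ of $X$ is symplectic if $f^*\sigma=\sigma$. Since $\sigma$ generates the algebra of holomorphic forms, the Bloch--Beilinson conjectures lead to the following statement.

\begin{conjecture}[Bloch's conjecture, see {\cite[Conjecture 1.4]{LYZ}}]\label{conj}
A symplectic birational automorphism of $X$ acts as the identity on $\CH_0(X)$.
\end{conjecture}

Suppose that $X$ is of $K3^{[n]}$-type with $n\geq2$. Two signs are attached to $f$. The first is its determinant on $H^2(X,\Z)$. The second is its action on the discriminant group $H^2(X,\Z)^\vee/H^2(X,\Z)\simeq\Z/(2n-2)$, which is $\pm1$ by \cite[Section 9]{M2}. Our main theorem is the conjecture for automorphisms whose signs are trivial.

\begin{thmx}\label{A}
Let $X$ be a projective hyperk\"ahler manifold of $K3^{[n]}$-type and let $f\in\Bir(X)$ be symplectic. Assume that $f$ has determinant $1$ on $H^2(X,\Z)$ and acts trivially on the discriminant group. Then $f$ acts as the identity on $\CH_0(X)$.
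\end{thmx}

\begin{corollary}\label{square}
The action of $\Bir(X)$ on $\CH_0(X)$ factors through a finite abelian group. If $f^*\sigma=\pm\sigma$, then $f^2$ acts as the identity.
\end{corollary}

Li, Yu and Zhang proved Conjecture \ref{conj} for symplectic involutions, except for those with coinvariant lattice $E_8(-2)$, and posed that case as a problem \cite[Theorem 1.7]{LYZ}. Theorem \ref{A} applies to it.

\begin{corollary}\label{involution}
Conjecture \ref{conj} holds for every symplectic birational involution of a projective manifold of $K3^{[n]}$-type.
\end{corollary}

Theorem \ref{A} falls short of the full conjecture. It covers a subgroup of index at most $4$ in the group of symplectic birational automorphisms, and of index at most $2$ when $n=2$. For the remaining elements we show only that the action on $\CH_0(X)$ has order at most $2$.

The proof views $f$ as an autoequivalence of a twisted derived category of $X$. The group of these autoequivalences acts on cohomology through an arithmetic group of higher rank, even when $\Bir(X)$ is cyclic. The next theorem transfers relations in that group to Chow groups.

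\begin{thmx}\label{B}
Let $X$ be a projective manifold of $K3^{[n]}$-type and let $\Phi$ be a Fourier--Mukai autoequivalence of a twisted derived category of $X$. If the action of $\Phi$ on $H^*(X,\Q)$ commutes with the Looijenga--Lunts--Verbitsky algebra, then the Mukai vector of its kernel is $\pm[\Delta_X]$ in $\CH^*(X\times X)_\Q$.
\end{thmx}

We deduce that suitable automorphisms act on $\CH^*(X)_\Q$ through an algebraic representation of a spin group. When the Picard number is two, the weights of this representation on numerically trivial cycles are at most $n-1$.

It remains to exclude nonzero weights on zero-cycles. The generic $X$ of Picard number two that carries $f$ is a moduli space of objects on a noncommutative K3 surface $\mathcal C$, and its points are detected in $K_0(\mathcal C)$. For suitable $m$, the symmetric power $\Sym^m\mathcal C$ is a twisted derived category of a variety of $K3^{[m]}$-type. A numerically trivial class of positive weight in $K_0(\mathcal C)$ would produce a class of weight larger than $m-1$ there, which is impossible.

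\subsection{Relation to previous work}
For K3 surfaces, Conjecture \ref{conj} is due to Voisin \cite{Vo} and Huybrechts \cite{H4} in finite order, to Li--Yu--Zhang \cite{LYZ} in Picard number at least three, and to Chen--Li \cite{CL} in Picard number two. For $K3^{[n]}$-type, \cite{LYZ} treats moduli spaces of Picard number at least four on untwisted K3 surfaces, automorphisms that preserve a birational Lagrangian fibration, and most automorphisms of finite order. These arguments take place on a K3 surface, possibly twisted, and a variety of Picard number at most three need not have one. Analogous results for moduli spaces of Kummer type are in \cite{CLZ}.

The congruence subgroup property is used for this problem in \cite{LYZ,CL}, and Chen--Li mention the idea of passing to higher dimension in order to enlarge the lattice. For K3 surfaces, Theorem \ref{B} is due to Huybrechts \cite{H3}, with a twisted version in \cite{LYZ}. We follow his method of deforming to a nonprojective formal fibre, which comes from \cite{HMS}, and add a nontorsion gerbe. On Hilbert schemes, a Lie algebra action on Chow groups like that of Section \ref{spin} was constructed by Oberdieck \cite{Ob}.

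Our equivalences are built from Markman's bundles \cite{M3,KK,MSYZ}; their action on motives is studied in \cite{MSY}. Noncommutative K3 surfaces attached to $X$ go back to Markman--Mehrotra \cite{MM}. Zhang \cite{Zh} proposed that their symmetric powers are twisted derived categories, and Proposition \ref{sym} is a formal local version of this. The detection of points by Chern classes is the argument of Marian--Zhao \cite{MZ}.

\subsection{Organization}
Section \ref{prelim} collects the twisted equivalences that we need. Section \ref{trivial} proves Theorem \ref{B} and attaches a correspondence to a monodromy operator. Section \ref{spin} constructs the action of the spin group, and Section \ref{arith} compares it with these correspondences. Section \ref{ranktwo} treats Picard number two. Section \ref{proof} finishes the proofs.

\section{Twisted equivalences and the extended Mukai lattice}\label{prelim}
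This section fixes notation and recalls the known results on derived equivalences.

From now on Chow groups and Grothendieck groups have rational coefficients. Nothing is lost, since $\CH_0(X)$ is torsion free by Roitman's theorem. We use freely that the geometric generic fibre of a family is isomorphic, as a scheme, to a very general fibre, and that rational equivalences specialize.

For an even lattice $L$, put $q(x)=(x,x)/2$ and let $\widetilde O(L)$ be the group of isometries acting trivially on $L^\vee/L$. If $L$ is a sublattice of an even lattice $M$, extension by the identity on $L^\perp$ embeds $\widetilde O(L)$ in $\widetilde O(M)$. If $L$ is primitive, the image consists of the elements that are trivial on $L^\perp$. For $L$ of signature $(1,\rho-1)$ we set
\[G(L)=\{g\in\widetilde O(L):\det g=1,\ g\text{ preserves the positive cone}\}.\]
The hypothesis of Theorem \ref{A} says that $f_*\in G(\NS X)$. All elements of $G(\NS X)$ are monodromy operators, and $\Bir(X)$ acts faithfully on $H^2(X,\Z)$; see \cite{M2}.

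Write $H=H^2(X,\Z)$ and $\widetilde H(X)=\Q\alpha\oplus H_\Q\oplus\Q\beta$. Here $\alpha,\beta$ are isotropic, orthogonal to $H$, and $(\alpha,\beta)=-1$. For $a\in H_\Q$ define $E_a,F_a\in\so(\widetilde H(X))$ by
\[E_a:\ \alpha\mapsto a,\ x\mapsto(a,x)\beta,\ \beta\mapsto0,\qquad
F_a:\ \beta\mapsto a,\ x\mapsto(a,x)\alpha,\ \alpha\mapsto0\qquad(x\in H_\Q).\]
The Looijenga--Lunts--Verbitsky algebra $\so(\widetilde H(X))$ acts on $H^*(X,\Q)$, with $E_a$ acting as cup product with $a$. It contains the grading operator, and $\so(H_\C)$ contains the Weil operators of all deformations of $X$ \cite{LL,Ta}.

Let $\delta/2$ be the element of order two in $H^\vee/H$. For $B\in H_\Q/H$ choose a $\mu_k$-gerbe on $X$ of class $B+\delta/2$, with the sign convention that a twisted line bundle has $c_1\equiv B+\delta/2$. Let $D(X,B)$ be the derived category of twisted sheaves, and put
\[\Lambda(X,B)=\exp(E_B)(\Z\alpha\oplus H\oplus\Z\beta).\]
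Twisted complexes have Chern characters in $\CH^*(X)$. Hence a Fourier--Mukai equivalence $\Phi:D(X,B)\to D(Y,B')$ has a Mukai vector $v(\Phi)\in\CH^*(X\times Y)$, compatible with composition. We say that $\Phi$ \emph{lifts} a Hodge isometry $g:\Lambda(X,B)\to\Lambda(Y,B')$ if its action on cohomology intertwines $\xi$ with $g\xi g^{-1}$ for all $\xi\in\so(\widetilde H(X))$. For example, if $\nu\in\NS(X)_\Q$, tensoring with a root of a line bundle gives an equivalence $D(X,B)\to D(X,B+\nu)$ lifting $\exp(E_\nu)$.

For a K3 surface $S$, the Bridgeland--King--Reid equivalence identifies $D^b(S^{[m]})$ with $D^b_{\mathfrak S_m}(S^m)$. By \cite[Section 7]{Be} there is a decomposition
\begin{equation}\label{bkr}
\Lambda(S^{[m]},\delta/2)=\widetilde H(S,\Z)\oplus\Z\delta',\qquad\delta'^2=2-2m,\qquad\beta=(0,0,1),
\end{equation}
with two properties. The equivalence $\Phi^{\boxtimes m}$ induced by an equivalence $\Phi$ of K3 surfaces lifts $\Phi^H\oplus\id$. Tensoring with the sign character lifts the reflection in $\delta'$.

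\begin{proposition}[\cite{M3,KK,MSYZ}]\label{markman}
Let $X$ be projective of $K3^{[n]}$-type.
\begin{enumerate}[i)]
\item Let $e\in\Lambda(X,B)$ be an isotropic Hodge class. Assume that $|(e,\beta)|\geq2$ and that pairing with $\beta$ and $e$ maps $\Lambda(X,B)$ onto $\Z^2$. Then there is an equivalence $D(X,B)\to D(Y,B')$ lifting an isometry that sends $e$ to $\pm\beta$.
\item Assume that $X$ has Picard number at least two. If $g:H^2(X,\Z)\to H^2(X',\Z)$ is a parallel transport operator and a Hodge isometry, then there is an equivalence $D(X,B)\to D(X',gB)$ lifting $g$, extended so as to fix $\alpha$ and $\beta$.
\end{enumerate}
\end{proposition}
\begin{proof}
i) Write $\pm e=\exp(E_B)(r\alpha+w+s\beta)$ with $r\geq2$. The hypothesis says that $(w,H)+r\Z=\Z$. Changing the representative of $B$ changes $w$ by an arbitrary element of $rH$. So we may assume that $(w,H)=\Z$, $s>0$ and $\gcd(r,s)=1$.

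Let $S$ be a K3 surface with $\Pic S=\Z h$ and $h^2=2rs$, and let $M$ be the moduli space of bundles with Mukai vector $(r,h,s)$. By Eichler's criterion, some parallel transport operator from $S^{[n]}$ to $X$ sends $h$ to $w$. The induced equivalence $D^b(M^{[n]})\to D^b(S^{[n]})$ has a locally free kernel. Its slope along $S^{[n]}$ is $h/r-\delta/2$, and it lifts an isometry sending $\beta$ to $r\exp(E_{h/r-\delta/2})\alpha$.

By \cite[Lemma 1.1 and Theorem 1.3]{MSYZ}, this kernel, normalized to have $c_1=0$, deforms to the kernel of an equivalence $D(Y,B')\to D(X,-w/r)$. By parallel transport, it lifts an isometry sending $\beta$ to $r\alpha$. Since $e$ is a Hodge class, $B+w/r$ lies in $\NS(X)_\Q$. We tensor with this class and invert.

ii) This is the construction in the proof of \cite[Theorem 0.3]{MSYZ}. That theorem is stated for birational maps. Its proof crosses one wall of the positive cone at a time, and uses only that the two marked models are inseparable and that the wall is orthogonal to an MBM class. It produces bundles as above on $Y\times X$ and $Y\times X'$, for the same $Y$ and in the same component of the moduli space of marked pairs. They lift the same marked isometry, so composing one with the inverse of the other lifts $g$.
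\end{proof}

In i) we may also require that a given isotropic Hodge class $e'$ with $(e,e')\neq0$ goes to a multiple of $\alpha$. It suffices to tensor with a class in $\NS(Y)_\Q$.

We will deform complexes by means of Pridham's theorem \cite{Pr}, which applies to $\mu_k$-gerbes: if the Chern character of a perfect complex $\mathcal G$ remains of Hodge type, then all its obstruction classes lie in the kernel of the semiregularity map. Suppose that the variety has dimension $d$ and trivial canonical bundle. The Hochschild--Kostant--Rosenberg map is an isomorphism in the twisted case too, because it is one locally. The semiregularity map is then Serre dual to the evaluation map $\HH^{d-2}\to\Ext^{d-2}(\mathcal G,\mathcal G)$, $\xi\mapsto\xi_{\mathcal G}$. So each obstruction class $o$ satisfies
\begin{equation}\label{semireg}
\tr(o\circ\xi_{\mathcal G})=0\qquad\text{for all }\xi\in\HH^{d-2}.
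\end{equation}

\begin{lemma}\label{lift}
Let $\mathcal K$ be the kernel of an equivalence $D(X,B)\to D(X',B')$. Suppose that $X$ and $X'$ are deformed over a smooth germ on which $\ch(\mathcal K)$ remains of Hodge type. Then $\mathcal K$ lifts uniquely to the formal completion.
\end{lemma}
\begin{proof}
Evaluation gives $\HH^*(X',B')\simeq\Ext^*(\mathcal K,\mathcal K)$. Hence \eqref{semireg} and Serre duality force $o=0$. Uniqueness follows from $\HH^1=0$.
\end{proof}

If the family is algebraic and proper, the lift extends to an \'etale neighbourhood, by Grothendieck existence and Artin approximation. It is an equivalence on nearby fibres.

\section{Equivalences that are trivial on cohomology}\label{trivial}
Here we prove Theorem \ref{B}. We begin with an argument of Huybrechts \cite{H1}. Subscripts $1,2$ denote pullback from the factors of $X\times X$.

\begin{lemma}\label{cycle}
Let $Z$ be an effective $2n$-cycle on $X\times X$. Assume that it acts on the subalgebra generated by $H^2$ as the automorphism induced by a Hodge isometry $g$ fixing $\sigma$. Then $Z=\Gamma_\varphi+Z'$, where $\varphi\in\Bir(X)$ and no component of $Z'$ dominates a factor. If $g=f_*$ with $f\in\Bir(X)$, then $\varphi=f$. If $g=\id$, then $Z=\Delta$.
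\end{lemma}
\begin{proof}
Let $\omega$ be a K\"ahler class. The integral of $(\sigma_1-\sigma_2)(\bar\sigma_1-\bar\sigma_2)(\omega_1+\omega_2)^{2n-2}$ over $Z$ vanishes, so $\sigma_1=\sigma_2$ on every component. Thus a component dominates one factor if and only if it dominates the other. Since $Z$ has degree one over each factor, the first claim follows.

The class $D=g\omega-\varphi_*\omega=Z'_*\omega$ is a nonnegative combination of prime divisors, and $(D,g\omega+\varphi_*\omega)=0$. If $g=f_*$, both $g\omega$ and $\varphi_*\omega$ pair positively with every prime divisor. Hence $D=0$ for all $\omega$, and $\varphi=f$. If $g=\id$, then $Z$ and $\Delta$ have the same volume, so $Z'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\mathcal K$ be the kernel of $\Phi$ and let $R=\C[[t]]$.

\emph{Step 1: a very general arc.} A very general deformation of $X$ has no subvarieties of dimension strictly between $0$ and $2n$ \cite{Ve}. The relative Douady space of the Kuranishi family has countably many components, and they are proper over the base \cite{Fu}. We can therefore choose a formal deformation $\fX$ over $R$ with two properties. No nontrivial line bundle lifts to $\fX$. For every finite extension $R'$ of $R$, a flat closed formal subscheme of $\fX_{R'}$ has relative dimension $0$ or $2n$.

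\emph{Step 2: a nontorsion gerbe.} For $M\in\Pic X$, lift its transition functions to $\fX$. Their coboundary is $\exp(c_M)$ for a \v Cech $2$-cocycle $c_M$ with values in $t\cO_\fX$. Its class $\ob(M)\in H^2(\fX,t\cO_\fX)\simeq tR$ is nonzero unless $M$ is trivial. Fix an ample $L$, and put $c=c_L$.

For $j\in\Z$, the kernel $\mathcal K\otimes(L^{-j}\boxtimes L^j)$ also satisfies the hypothesis of the theorem. Its class is invariant under $\so(H_\Q)$, so it lifts to $\fX\times_R\fX$ by Lemma \ref{lift}. Equivalently, $\mathcal K$ lifts as a complex with the additional twist $\exp(-j(c_2-c_1))$.

Now use the additional twist $\exp(s(c_2-c_1)/t)$ over $\C[[t,s]]$. We have $\Ext^{<0}(\mathcal K,\mathcal K)=\Ext^1(\mathcal K,\mathcal K)=0$ and $\Hom(\mathcal K,\mathcal K)=\C$. So the deformation functor of $\mathcal K$ is prorepresented by a quotient of $\C[[t,s]]$. Its ideal is contained in $(s+jt)$ for every $j$, hence is zero. Therefore, for any $\kappa\in\C$, the kernel lifts to a complex $\widetilde{\mathcal K}$ with additional twist $\exp(\kappa(c_2-c_1))$. Choose $\kappa$ so that $\kappa\ob(L)\notin\ob(\Pic X)\otimes\Q$.

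\emph{Step 3: supports.} Let $\mathcal F$ be a coherent sheaf on $\fX_{R'}$, flat over $R'$, and twisted by the $\mu_k$-gerbe and by $\exp(\kappa c)$. If its rank $r$ were positive, then $(\det\mathcal F)^k$ would restrict to a line bundle $M$ on $X$ with $\ob(M)=kr\kappa\ob(L)$. This is excluded. By Step 1, the support of $\mathcal F$ is finite over $R'$.

\emph{Step 4: the generic fibre.} Let $x$ be a point of the rigid analytic generic fibre $\fX_\eta$. By Step 3, the complex $\widetilde{\mathcal K}_x$ on $\fX_\eta$ has finite support. It is nonzero, because its specialization has nonzero Mukai vector. By semicontinuity it is simple and has no negative self-extensions. It is therefore a shifted skyscraper sheaf of length one, and $\widetilde{\mathcal K}_\eta$ is a shifted line bundle on the graph of a morphism. These two implications are the local algebra of \cite[Lemma 4.5, Corollaries 5.23 and 6.14]{H2}.

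Let $\mathcal F$ be the cohomology sheaf of $\widetilde{\mathcal K}$ that survives on the generic fibre, taken modulo $t$-torsion, and let $\mathfrak Z$ be its support. The derived restriction of a $t$-torsion sheaf to $t=0$ has class zero. So $[\mathcal K]=\pm[\mathcal F/t\mathcal F]$.

Let $Z$ be the fundamental cycle of $\mathcal F/t\mathcal F$. Since $\Phi$ preserves the grading of $H^*(X)$, it acts as $\pm Z$. On the subalgebra generated by $H^2$ it acts by a scalar, which is $\pm1$ because $\Phi$ preserves the Mukai pairing. Lemma \ref{cycle} gives $Z=\Delta$.

Hence $\mathfrak Z\to\fX$ is finite, and an isomorphism on generic fibres. By normality it is an isomorphism. Since $H^0(T_X)=0$, $\mathfrak Z$ is the diagonal, on which the twists cancel. Then $\mathcal F^{\vee\vee}$ is a line bundle on $\fX$, so it is trivial. It differs from $\mathcal F$ by $t$-torsion. Thus $[\mathcal K]=\pm[\cO_\Delta]$.
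\end{proof}

The point of the next result is that the correspondence does not depend on $B$.

\begin{proposition}\label{Zg}
Let $X$ have Picard number at least two and let $g\in G(\NS X)$. There is a class $Z_g\in\CH^{2n}(X\times X)$ with the following properties.
\begin{enumerate}[i)]
\item If $gB=B$ and an autoequivalence $\Phi$ of $D(X,B)$ lifts $g$, then $v(\Phi)=\pm Z_g$. Moreover $Z_{gg'}=Z_g\circ Z_{g'}$.
\item $Z_g$ acts on $\CH_0(X)$ as a birational automorphism, which is $f$ if $g=f_*$.
\item Let $P\subset\NS X$ be a primitive sublattice of rank at least two containing an ample class, and let $g\in G(P)$. Then $Z_g$ is the specialization of the class $Z_g$ on a very general $P$-polarized deformation of $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the construction of Rie\ss\ \cite[Section 2]{Ri}. Let $\mathcal X\to T$ be a polarized deformation of $X=\mathcal X_0$ over a smooth curve, whose very general fibre has Picard number one. Over a small disc around $0$, let $\mathcal X'$ be the deformation of $X$ whose periods are those of $\mathcal X$ transformed by $g$. By the Torelli theorem, $g$ is induced by a bimeromorphic map of the two families, which is an isomorphism over the punctured disc. Gluing, we regard $\mathcal X'$ as a smooth proper algebraic space over $T$. Let $Z_g$ be the specialization of the graph. Part ii) follows from Lemma \ref{cycle}.

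In the situation of i), the kernel of $\Phi$ deforms to $\mathcal X\times_T\mathcal X'$ by Lemma \ref{lift}. For $t\neq0$ we identify $\mathcal X_t$ with $\mathcal X'_t$, and Theorem \ref{B} applies. Specializing gives $v(\Phi)=\pm Z_g$. Such a $\Phi$ exists by Proposition \ref{markman}. This gives multiplicativity, the sign being fixed by the degree. For iii), apply Lemma \ref{lift} to $\Phi$ along the $P$-polarized family.
\end{proof}

\section{The action of the spin group}\label{spin}
In this section and the next, $L=\NS X$ either has rank at least three or is anisotropic of rank two. Put $U=\Z\alpha\oplus\Z\beta$. Let $\mathsf E(L)\subset O(U\oplus L)$ be the group generated by the transvections $\exp(E_a)$ and $\exp(F_a)$, for $a\in L$.

These transvections lift to autoequivalences of $D(X,0)$. For $\exp(E_a)$ we tensor with a line bundle. For $\exp(F_a)$, note that the kernel of $L/pL\to H^\vee/pH^\vee$ has dimension at most one, and vanishes for $p\nmid2n-2$. So there is $w\in L$ with $(w,H)=\Z$ and $q(w)=rs$, where $|r|,|s|\geq2$. Apply Proposition \ref{markman} i) first to $r\alpha+w+s\beta$ and then to the image of $\alpha$. We obtain an equivalence $D(X,0)\to D(Y,B')$ that sends $\alpha$ to $\pm\beta$. Tensoring with line bundles on $Y$ lifts the $\exp(F_a)$.

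The Mukai vectors of these lifts have the form $\exp(e_a)$ and $\exp(f_a)$ in the ring of correspondences $\mathcal R=\CH^*(X\times X)$. Here $e_a$ is multiplication by the divisor $a$. Each of the families $e_a$ and $f_a$ is linear in $a$ and consists of commuting nilpotent elements.

\begin{proposition}\label{rep}
The assignment $E_a\mapsto e_a$, $F_a\mapsto f_a$ extends to a homomorphism of Lie algebras $\so((U\oplus L)_\Q)\to\mathcal R$. It integrates to an algebraic homomorphism $\pi$ from $\Spin(U\oplus L)$ to the units of a finite-dimensional subalgebra of $\mathcal R$.
\end{proposition}
\begin{proof}
Let $a,b\in L$ satisfy
\begin{equation}\label{quadric}(a,b)+q(a)q(b)=0.\end{equation}
A direct computation shows that
\[w=\exp(-F_{b+q(b)a})\exp(E_a)\exp(F_b)\exp(-E_{a+q(a)b})\]
fixes $\alpha$ and $\beta$. Let $W\in\mathcal R$ be the same expression in the $e$'s and $f$'s. By Theorem \ref{B}, $W\exp(e_c)W^{-1}=\pm\exp(e_{wc})$ for $c\in L$. The sign is $+$, since both elements are unipotent. Thus
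\begin{equation}\label{conjugation}We_c=e_{wc}W.\end{equation}

Fix $a$ with $q(a)>0$. Equation \eqref{quadric} says that $q(a+q(a)b)=q(a)$. By Pell's equation it has infinitely many integral solutions in each anisotropic plane through $a$. These planes are Zariski dense among all planes through $a$. Since \eqref{conjugation} is polynomial in $b$, it holds on the whole quadric \eqref{quadric}.

Differentiate at $b=0$ in a direction $b\perp a$. This gives
\[\bigl[\exp(\operatorname{ad}e_a)f_b-f_b-q(a)e_b,\ e_c\bigr]=e_{(b,c)a-(a,c)b}.\]
Replace $a$ by its multiples and compare linear terms. We find that the trilinear expression
\[T(a,b,c)=[[e_a,f_b],e_c]-e_{(a,b)c+(b,c)a-(a,c)b}\]
vanishes when $(a,b)=0$. So $T(a,b,c)=(a,b)T'(c)$ for a linear map $T'$. But $T$ is symmetric in $a$ and $c$, and $L$ has rank at least two. Hence $T=0$. The same argument applies with $e$ and $f$ interchanged.

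The operators $E_a,F_b$ satisfy the same relations. Consequently the Lie algebra generated by the pairs $(E_a,e_a)$ and $(F_b,f_b)$ is spanned by these pairs and their brackets. It is a perfect central extension of $\so((U\oplus L)_\Q)$, so it equals this semisimple algebra.

Finally, $\so((U\oplus L)_\Q)$ has a basis of conjugates of the $E_a$, whose images are nilpotent. By the Poincar\'e--Birkhoff--Witt theorem they generate a finite-dimensional algebra. The representation therefore integrates.
\end{proof}

\section{Generation by transvections}\label{arith}
We now determine when $Z_g$ comes from the spin group.

Call $L$ \emph{reduced} if, for every prime $p$ dividing all values of $q$, the form $q/p$ on $L/pL$ is anisotropic. By Chevalley's theorem, a reduced lattice of rank at least three has no such primes. Call an odd prime $p$ \emph{bad} if $q$ takes no unit value on $L\otimes\Q_p$. Bad primes occur only in rank two. Call $g\in G(L)$ \emph{good} if it has a lift $\tilde g\in\Spin(L_\Q)$ such that $\tilde g^{p^k}\to1$ $p$-adically for every bad $p$.

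We use two theorems on arithmetic groups. First, the subgroup $\widetilde{\mathsf E}\subset\Spin((U\oplus L)_\Q)$ generated by the unipotent lifts of the transvections is arithmetic. This holds because it is generated by lattices in opposite unipotent radicals of a $\Q$-simple group of real rank two \cite{Ven,BeM}. Second, every arithmetic subgroup of $\Spin((U\oplus L)_\Q)$ is a congruence subgroup. If $L$ has rank two, the group is $\mathrm{SL}_2$ of a real quadratic field and this is \cite{Se}. Otherwise it is \cite{Ra,PR}. Together they give
\begin{equation}\label{csp}
\widetilde{\mathsf E}=\Spin((U\oplus L)_\Q)\cap\prod_p\widetilde{\mathsf E}_p,
\end{equation}
where $\widetilde{\mathsf E}_p$ is the closed subgroup generated by the transvections with $a\in L\otimes\Z_p$.

\begin{lemma}\label{eichler}
Every $g\in G(L)$ lifts to $\Spin(L_\Q)$. If $L$ is reduced and $g$ is good, then $g\in\mathsf E(L)$.
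\end{lemma}
\begin{proof}
Work first over $\Z_p$. Let $\ell_1,\dots,\ell_\rho$ be a basis of $L$, let $x_1,\dots,x_\rho$ be the dual basis, and put $L_j=\langle\ell_1,\dots,\ell_j\rangle$. Suppose that $g'\in\widetilde O(U\oplus L)$ fixes $x_{j+1},\dots,x_\rho$. Transvections by vectors of $L_j$ also fix these vectors. We claim that they move $g'x_j$ to $x_j$.

Write $g'x_j=r\alpha+y+s\beta$ with $y\in x_j+L_j$. This vector pairs onto $\Z_p$ with $U\oplus L_j$. So if $r$ and $s$ are both nonunits, a suitable $\exp(E_a)$ makes $s$ a unit. By symmetry we may assume that $s$ is a unit. Then $\exp(F_{(x_j-y)/s})$ replaces $y$ by $x_j$, and comparing norms gives $r=0$. Applying $\exp(-sE_{\ell_j})$ proves the claim.

By induction, $g$ is a product of $p$-adic transvections and of an element $\operatorname{diag}(u,u^{-1})$ of $SO(U)$, with $u\in\Z_p^\times$. So the spinor norm of $g$ has even valuation at every prime. It is also positive, since $g$ lies in the identity component of $O(L_{\mathbb R})$. Hence $g$ has a lift $\tilde g$. Moreover $\tilde g\in\widetilde{\mathsf E}_p\cdot\Z_p^\times$, where we identify $\Spin(U)$ with $\mathbb G_m$.

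Let $\ell\in L\otimes\Z_p$ with $q(\ell)\neq0$. In $\Spin(U\oplus\ell)=\mathrm{SL}_2$, the transvections by multiples of $\ell$ are the matrices $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\q(\ell)y&1\end{smallmatrix}\right)$ with $x,y\in\Z_p$. The group they generate contains $\operatorname{diag}(c,c^{-1})$ for every unit $c\equiv1\bmod q(\ell)$.

Now let $L$ be reduced. If $p$ is not bad, then some $q(\ell)$ is a unit, or $p=2$ and some $q(\ell)$ has valuation one. In both cases $\Z_p^\times\subset\widetilde{\mathsf E}_p$. If $p$ is bad, then $\widetilde{\mathsf E}_p$ is normal in $\widetilde{\mathsf E}_p\cdot\Z_p^\times$, of index dividing $p-1$. So it contains $\tilde g$ when $\tilde g^{p^k}\to1$. We conclude by \eqref{csp}.
\end{proof}

Next we replace $X$ by a variety with reduced N\'eron--Severi lattice.

\begin{lemma}\label{isogeny}
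There are a variety $Y$ of $K3^{[n]}$-type, such that $\NS Y$ is a reduced overlattice of $L$, and an invertible correspondence in $\CH^*(X\times Y)$ that conjugates $Z_g$ to $\pm Z_g$ for all $g\in G(L)$.
\end{lemma}
\begin{proof}
Let $r\geq2$ and $w\in H$ satisfy
\[q(w)\in r^2\Z,\qquad(w,L)\subset r\Z,\qquad(w,H)+r\Z=\Z.\]
Put $B=-w/r$. Its projection to $L_\Q$ lies in $L^\vee$, so $G(L)$ fixes $B$ modulo $H$. Apply Proposition \ref{markman} i) to $r\alpha\in\Lambda(X,B)$, arranging that $\beta$ goes to a multiple of $\alpha$. The resulting variety $Y$ has
\[H^2(Y,\Z)\simeq(\alpha^\perp\cap\Lambda(X,B))/\Z r\alpha\simeq H_w+\Z\tfrac wr,\qquad H_w=\{x\in H:(x,w)\in r\Z\}.\]
In particular $\NS Y\supset L$. By Propositions \ref{markman} ii) and \ref{Zg} i), the equivalence conjugates $Z_g$ to $\pm Z_g$. It suffices to show that, if $L$ is not reduced, a sequence of these moves enlarges it.

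So suppose that $p$ divides all values of $q$, and that $w\in L\setminus pL$ has $q(w)\in p^2\Z$. If $(w,H)\not\subset p\Z$, the move with $r=p$ enlarges $L$. When $L$ has rank at least four, such a $w$ exists by Chevalley's theorem, applied to a complement of the kernel of $L/pL\to H^\vee/pH^\vee$.

When $L$ has rank at most three, we first make $H\to L^\vee$ surjective, after which any $w$ works. Here $L^\perp$ has rank at least $20$ and its discriminant group has at most four generators. So it contains a hyperbolic plane $U'$. Given $y\in L^\vee$, choose $r\geq2$ with $ry\in L$, and a primitive $u\in U'$ with $q(u)=-q(ry)$. Make the move with $w=ry+u$. Since $H=H_w+U'$, it adds $y$ to the image of $H$ in $L^\vee$.
\end{proof}

\begin{proposition}\label{algebraic}
\begin{enumerate}[i)]
\item There is an algebraic homomorphism $\pi$ from $\Spin(L)$ to the units of a finite-dimensional subalgebra of $\mathcal R$, such that $Z_g=\pm\pi(\tilde g)$ for all good $g$. If $L$ has rank at least three, every $g\in G(L)$ is good.
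\item Let $L$ have rank two and let $g$ be good, with eigenvalues $\mu>1$ and $\mu^{-1}$ on $L$. Then $Z_g$ is diagonalizable on $\CH^*(X)_\C$ with positive eigenvalues. Its eigenvalues on numerically trivial cycles lie in $[\mu^{1-n},\mu^{n-1}]$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{isogeny} we may assume that $L$ is reduced. Part i) then follows from Lemma \ref{eichler} and Propositions \ref{Zg} and \ref{rep}.

For ii), write $g=\exp(\xi\log\mu)$, where $\xi\in\so(L_{\mathbb R})$ has eigenvalues $\pm1$. Under $SO((U\oplus L)_\C)$, the element $\xi$ is conjugate to $h=[E_a,F_a]/(a,a)$, for any $a\neq0$ in $L$. The element $h$ lies in a copy of $\mathfrak{sl}_2$ with $[h,E_a]=E_a$. It thus acts diagonalizably, with weights in $\frac12\Z$ symmetric about zero. A nonzero vector of weight $-k\leq0$ is not killed by $e_a^{2k}$.

A numerically trivial cycle has no component in $\CH^0$ or $\CH^1$, so it is killed by $e_a^{2n-1}$. Therefore the weights on these cycles lie in $[1-n,n-1]$. Finally $Z_g=\pm\exp(\pi(\xi)\log\mu)$, and the sign is $+$ because $Z_g[X]=[X]$.
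\end{proof}

In rank two an element need not be good. We will factor it in a larger lattice.

\begin{lemma}\label{ternary}
Let $N$ be an even lattice of signature $(2,1)$, and let $\Gamma\subset\widetilde O(N)$ consist of the elements that lift to $\Spin(N_\Q)$. Then $\Gamma$ is generated by good elements $\gamma\neq1$ of the groups $G(u^\perp)$, where $u\in N$ is primitive and $u^2>0$.
\end{lemma}
\begin{proof}
The group $\Spin(N_\Q)$ is the norm one group of an indefinite quaternion algebra. Let $\widetilde\Gamma$ be the preimage of $\Gamma$, and define $\widetilde\Gamma_p$ in the same way over $\Z_p$. Call $\varepsilon\in\widetilde\Gamma$ hyperbolic if $|\tr\varepsilon|>2$. Such an element maps to a nontrivial element of some $G(u^\perp)$ with $u^2>0$. The bad primes of $u^\perp$ lie in the set $\Sigma$ of odd prime divisors of $\det N$.

If $\varepsilon\in\widetilde\Gamma_p$ has trace different from $\pm2$, it rotates a nondegenerate plane. For $p\in\Sigma$, let $\Omega_p$ be the set of these $\varepsilon$ such that the plane represents a unit over $\Q_p$ or $\varepsilon^{p^k}\to1$. It is open and stable under inversion.

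If the plane represents no unit, then $\varepsilon$ acts trivially on its lattice modulo $p$, so one of $\pm\varepsilon$ lies in $\Omega_p$. Thus $\Omega_p\cup-\Omega_p$ is open and dense, and $\widetilde\Gamma_p=\pm\Omega_p\Omega_p$. Since $N\otimes\Q_p$ represents a unit, there is also an $\varepsilon$ with both $\pm\varepsilon\in\Omega_p$. Hence every element of $\widetilde\Gamma_p$ is a product of four elements of $\Omega_p$.

By strong approximation, $\widetilde\Gamma$ is dense in $\prod_{p\in\Sigma}\widetilde\Gamma_p$. Given $\varepsilon$ and a subgroup of finite index in $\widetilde\Gamma$, a high power $\eta$ of a suitable hyperbolic element of that subgroup makes $\varepsilon\eta$ hyperbolic. So each such subgroup is generated by hyperbolic elements, and each of its cosets contains one.

Consider the group generated by the hyperbolic elements of $\widetilde\Gamma\cap\prod\Omega_p$, all of which have good images. It is dense in $\prod\widetilde\Gamma_p$. It also contains the intersection of $\widetilde\Gamma$ with a product of open pro-$p$ subgroups. It is therefore all of $\widetilde\Gamma$.
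\end{proof}

\section{Picard number two}\label{ranktwo}
The goal of this section is the following case of Theorem \ref{A}.

\begin{proposition}\label{two}
If $P=\NS X$ has rank two and $f\in\Bir(X)$ has $f_*\in G(P)$, then $f$ acts trivially on $\CH_0(X)$.
\end{proposition}

We may assume that $g=f_*$ is nontrivial. Then $g$ has infinite order and $P$ is anisotropic. Let $H=v^\perp\subset\Lambda$ be Markman's embedding in a Mukai lattice, with $v^2=2n-2$ \cite[Section 9]{M2}. Let $N$ be the saturation of $P\oplus\Z v$, and let $\Gamma$ be as in Lemma \ref{ternary}. It acts on $\Lambda$, trivially on $N^\perp$.

By Lemmas \ref{eichler} and \ref{ternary} we can write $g=\gamma_1\cdots\gamma_k$, with $\gamma_i\in G(P_i)$ good and nontrivial, where $P_i=v_i^\perp\cap N$. Let $\gamma_0\neq1$ be a good power of $g$, and put $v_0=v$ and $P_0=P$. Write $v_i^2=2m_i-2$.

\subsection{A special fibre}
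MBM classes have bounded square \cite[Theorem 1.5]{MSYZ}. So there is a neighbourhood $\mathcal U$ of $X$ in its $P$-polarized deformation space such that, for $t\in\mathcal U$:
\begin{enumerate}[a)]
\item $g$ is induced by a birational automorphism $f_t$ of $X_t$;
\item no algebraic class in $N^\perp$ has the square of an MBM class of $K3^{[m_i]}$-type, for $0\leq i\leq k$.
\end{enumerate}
Indeed, let $h\in P$ be very ample. Near $X$, only finitely many classes can violate b) or define a wall that meets the segment $[h,g^{-1}h]$. We shrink $\mathcal U$ to avoid those that are not algebraic on $X$. Then $g$ preserves the movable cone of $X_t$, which gives a) by \cite[Theorem 1.6]{M2}.

The map $f_t$ is given by the linear system $|g^{-1}h|$, whose dimension does not depend on $t$. Hence the $f_t$ form a family, regular outside a subset of codimension at least two in each fibre. By specialization, it suffices to prove the proposition for the geometric generic fibre of the $P$-polarized family.

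Choose $w\in\Lambda$ with $(v,w)=1$. After adding a large multiple of a suitable class of $N^\perp$, we may assume that $w^\perp$ meets $\mathcal U$. On this hypersurface choose a fibre $X_0$ of Picard number $21$. The algebraic part of its Mukai lattice has rank $22$, so it contains a hyperbolic plane. Thus $X_0=M_\tau(v)$ is a moduli space of $\tau$-stable objects $\mathcal E_x$ on a K3 surface $S$, with $\widetilde H(S,\Z)=\Lambda$ \cite{Ad,BM}. It is fine because $w$ is algebraic. Write $f_0$ for the automorphism of $X_0$.

Let $\widehat\Gamma$ be the group of autoequivalences of $D^b(S)$ that act on $\Lambda$ through $\Gamma$. It surjects onto $\Gamma$ by the derived Torelli theorem.

\begin{lemma}\label{wall}
There is $\Phi_f\in\widehat\Gamma$ over $g$ such that $\Phi_f(\mathcal E_x)\simeq\mathcal E_{f_0(x)}$ for $x$ in an open set $X_0^\circ$ whose complement has codimension at least two.
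\end{lemma}
\begin{proof}
Since $g$ preserves the movable cone, we can join the central charge of $\tau$ to its image under $g$ by a path along which the Bayer--Macr\`i class stays in the interior of that cone. Lift the path to the space of stability conditions. It ends at $\Phi'\tau$ for some $\Phi'\in\widehat\Gamma$ over $g$, by \cite[Theorem 1.1]{Br} and \cite[Theorem 2.12]{BM}.

The path crosses no divisorial wall. At any other wall, a product of spherical twists and their inverses, acting trivially on $\Lambda$, identifies the stable objects on the two sides outside codimension two. This is \cite[Theorem 1.1 and its proof, and Lemma 10.1]{BM}. Composing these functors with $\Phi'$ gives $\Phi_f$. The birational map that it induces acts as $g$, so it is $f_0$.
\end{proof}

\subsection{Deforming the K3 surface}
We deform structure sheaves as stacks of algebroids; twisted varieties are included by means of Azumaya algebras. We need the following two facts about a small extension of Artin rings \cite{LV,Lo,To}. For the calculus of kernels see \cite{KS}.
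\begin{enumerate}[(D1)]
\item Obstructions, extensions and infinitesimal automorphisms of a deformation are governed by $\HH^3$, $\HH^2$ and $\HH^1$.
\item A perfect complex $\mathcal G$ has an obstruction in $\Ext^2(\mathcal G,\mathcal G)$, and its lifts are governed by $\Ext^1(\mathcal G,\mathcal G)$. Changing the extension by $\xi\in\HH^2$ changes the obstruction by $\xi_{\mathcal G}$.
\end{enumerate}

Our categories have no odd Hochschild cohomology. So each has a smooth formal deformation space $\Def$, with tangent space $\HH^2$. Apply (D2) to the kernel of an equivalence. It shows that each deformation of the source determines a unique deformation of the target to which the kernel lifts. The lift is unique and is again an equivalence. In particular $\widehat\Gamma$ acts on $\Def(D^b(S))$. Let $\mathcal B$ be the fixed subscheme.

\begin{proposition}\label{sym}
The formal scheme $\mathcal B$ is smooth of dimension $19$. Fix $i$ and put $m=m_i$. There is an equivalence $\Xi:D^b_{\mathfrak S_m}(S^m)\to D(Y_0,B)$, where $H^2(Y_0,\Z)=v_i^\perp$ and $P_i$ contains an ample class of $Y_0$, such that:
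\begin{enumerate}[i)]
\item if $\Phi\in\widehat\Gamma$ lies over $\gamma_i$, then $\Xi\,\Phi^{\boxtimes m}\,\Xi^{-1}$ lifts $\gamma_i$;
\item $\Xi$ extends to an equivalence between the $m$-th symmetric power of the family over $\mathcal B$ and the twisted derived category of the universal $P_i$-polarized formal deformation of $Y_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Using line bundles and the spherical twist by $\cO_S$, we may assume that $v_i$ has rank $r$ with $|r|\geq2$, and that no prime factor of $r$ divides its first Chern class. Then Proposition \ref{markman} i) applies to the isotropic vector $e=v_i+\delta'$ of \eqref{bkr}. We arrange that $v_i-\delta'$ goes to a multiple of $\alpha$. This gives $\Xi$ satisfying i), with $H^2(Y_0,\Z)=e^\perp/e=v_i^\perp$.

By b), no wall contains $P_i$. So some chamber of the positive cone meets $P_i$. By Proposition \ref{markman} ii) we may assume that this chamber is the ample cone.

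Taking symmetric powers and applying $\Xi$ defines a $\widehat\Gamma$-equivariant map
\[\iota:\Def(D^b(S))\to\Def(D(Y_0,B)).\]
Its differential $\xi\mapsto\xi_1+\dots+\xi_m$ is injective. Its image is fixed by the involution $\epsilon$ given by the sign character.

We compute fixed tangent spaces with the equivariant isomorphism $\HH^2(S^{[m]})\simeq\Hom(\widetilde H^{2,0},\widetilde H^{1,1})$ of \cite{Ta}. The fixed scheme of $\epsilon$ has tangent space of dimension $22$. Hence it is the image of $\iota$, and $\iota(\mathcal B)$ is the fixed scheme of $\epsilon$ and $\widehat\Gamma$. The tangent space of the latter is $(N^\perp)^{1,1}$, of dimension $19$.

The $P_i$-polarized commutative deformations of $Y_0$, with their $\mu_k$-gerbes, form a smooth $19$-dimensional subscheme of $\Def(D(Y_0,B))$. The equivalences $\epsilon$ and $\Phi^{\boxtimes m}$, for $\Phi\in\widehat\Gamma$, commute with $\so(N^\perp)$ on cohomology. So their classes remain of Hodge type along this subscheme, and they lift to it by Lemma \ref{lift}. The subscheme is thus contained in $\iota(\mathcal B)$. It has the same tangent space, so the two are equal.
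\end{proof}

\begin{lemma}\label{objects}
Let $\mathcal G\in D^b(S)$ be simple, with no negative self-extensions and with Mukai vector in $N\setminus\{0\}$. Then the deformations of $\mathcal G$ over $\mathcal B$ are unobstructed.
\end{lemma}
\begin{proof}
For $\xi\in\HH^2(S)$, the class $\xi_{\mathcal G}\in\Ext^2(\mathcal G,\mathcal G)=\C$ is, up to a nonzero constant, the Mukai pairing of $\xi\cap\sigma$ with $v(\mathcal G)$. It vanishes for $\xi$ tangent to $\mathcal B$, and it is nonzero for some $\eta\in\HH^2(S)$.

Hence $\mathcal G'=\Xi(\mathcal G^{\boxtimes m})$ lifts to first order along $\mathcal B$. So $\ch(\mathcal G')$ is killed by the Kodaira--Spencer operators $\bar\sigma\wedge x$, for $x\in(N^\perp)^{1,1}$. It is also killed by their complex conjugates, and together these generate $\so(N^\perp)_\C$. Thus $\ch(\mathcal G')$ remains of Hodge type along $\mathcal B$.

Let $o$ be an obstruction class of $\mathcal G$. The corresponding obstruction class of $\mathcal G'$ is $o_1+\dots+o_m$. Apply \eqref{semireg} to the class $(\eta_1+\dots+\eta_m)^{m-1}$. The product is $m!\,o\otimes\eta_{\mathcal G}^{\otimes(m-1)}$ in $\Ext^{2m}(\mathcal G',\mathcal G')=\C$, where the trace is injective. Therefore $o=0$.
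\end{proof}

\subsection{The moduli space}
Write $\mathcal B=\operatorname{Spf}R$, and let $K$ be an algebraic closure of the fraction field of $R$. Let $\mathcal C_R$ be the limit of the categories of perfect complexes on the deformations of $S$ over the Artin quotients of $R$. Put $\mathcal C=\mathcal C_R\otimes_RK$. The group $\widehat\Gamma$ acts on $K_0(\mathcal C)$. By Grothendieck existence, compatible functors between the deformations of $S$ and a projective formal family induce functors over $K$.

By Lemma \ref{objects}, the lifts of the objects $\mathcal E_x$ are parametrized by a smooth formal deformation $\fX$ of $X_0$ over $R$. To construct it, lift the universal family over affine open sets, where the obstruction is a function that vanishes at every point. Then glue by means of the isomorphism $T_xX_0\simeq\Ext^1(\mathcal E_x,\mathcal E_x)$. The result carries a twisted universal family $\mathcal E$, which defines a functor $\Theta=\operatorname{RHom}(\mathcal E,-)$ to twisted complexes on $\fX$. The gerbe is torsion, since $\Theta(\mathcal E_x)$ has rank $2-2n\neq0$.

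Stable objects $\mathcal G$ with Mukai vector in $P$ lift to $\mathcal C_R$. The line bundles $\det\Theta(\mathcal G)$ show that $\fX$ is $P$-polarized. So it is the completion of a projective family $X_R$.

\begin{lemma}\label{moduli}
\begin{enumerate}[i)]
\item $X_R$ is the universal $P$-polarized formal deformation of $X_0$.
\item If $x\in X_R(R)$ specializes to a general point, then $\Phi_f(\mathcal E_x)\simeq\mathcal E_{f(x)}$.
\item If $x,y\in X_R(R)$ and $[\mathcal E_x]=[\mathcal E_y]$ in $K_0(\mathcal C)$, then $[x]=[y]$ in $\CH_0(X_K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Both bases are smooth of dimension $19$. Suppose that $X_0$ deforms trivially to first order in a direction $\xi$. Only the gerbe then deforms, by some $b\in H^2(\cO_{X_0})$. The compatibility of kernels with the action of Hochschild cohomology \cite[Proposition 6.1]{AT} gives $\Theta^H(\xi\cap\sigma)=\pm b\cdot\Theta^H(\sigma)$. The right side has no component in $H^2$. The component of the left side is the image of $\xi\cap\sigma$ under Mukai's isomorphism $v^\perp\simeq H^2(X_0)$. Hence $\xi=0$.

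ii) Shrink $X_0^\circ$ in codimension two, so that the family $f_t$ is regular on it and $f_0$ is an open immersion. Over $X_0^\circ$, both $\Phi_f$ and this family define formal morphisms to $\fX$ that lift $f_0$. They coincide because $H^0(X_0^\circ,T_{X_0})=0$.

iii) On the special fibre, $\Theta(\mathcal E_x)$ has amplitude $[0,2]$. Its top cohomology sheaf, and that of its dual, are skyscrapers of length one. By Nakayama's lemma, the supports of these sheaves over $R$ embed in $\operatorname{Spec}R$. They contain the section $x$, so they equal it. Away from $x$, the complex $\Theta(\mathcal E_x)[1]$ is therefore a vector bundle of rank $2n-2$.

So $c_{2n}(-\Theta(\mathcal E_x))$ is a multiple of $[x]$ in $\CH_0(X_K)$. Its degree is $1$, by Markman's formula for the diagonal of $X_0$ \cite{M1}. Thus $[x]$ depends only on $[\mathcal E_x]$.
\end{proof}

\subsection{The action on the Grothendieck group}
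Let $V\subset K_0(\mathcal C)$ be spanned by the lifts to $R$ of the objects of Lemma \ref{objects}. The Euler form on $V$ is computed on the special fibre. So the Mukai vector defines an equivariant surjection $V\to N_\Q$, which we write $b\mapsto\bar b$. Put
\[A=\{a\in V:\chi(a,-)=0\text{ on }K_0(\mathcal C)\}.\]
Then $\bar a=0$ for $a\in A$. Also $[\mathcal E_x]-[\mathcal E_y]\in A$, because $\chi(\mathcal E_x,\mathcal G)$ is the rank of $\Theta(\mathcal G)$.

\begin{lemma}\label{weights}
Every $\Phi\in\widehat\Gamma$ over $\gamma_i$ acts trivially on $A$. If $i=0$, it also fixes $[\mathcal E_x]$ for general $x$.
\end{lemma}
\begin{proof}
Let $Y$ be the fibre over $K$ of the family in Proposition \ref{sym}. It has $\NS Y=P_i$. Induction of external products, followed by $\Xi$, gives a map
\[J:\Sym^mV\to K_0(Y,B)\simeq\CH^*(Y).\]
By Proposition \ref{Zg}, it intertwines $\Phi$ with $\pm Z_{\gamma_i}$.

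For fixed objects $b_1,\dots,b_{m-1}$, the functor $J(b_1\cdots b_{m-1}\,\cdot\,)$ has a right adjoint. It follows that $J(\Sym^{m-1}V\cdot A)$ consists of numerically trivial cycles. These adjoints also define an equivariant map
\[K_0(Y,B)\to\Hom(\Sym^{m-1}V,K_0(\mathcal C)).\]
The restriction of an induced object is the sum of its permutations. So, up to a nonzero constant, the composite of this map with $J$ is
\[b_1\cdots b_m\longmapsto\sum_j\Bigl(\prod_{l\neq j}\bar b_l\Bigr)\otimes b_j\ \in\ \Sym^{m-1}N_\Q\otimes V.\]

Let $W$ be the image of this composite. It is an equivariant subquotient of $\CH^*(Y)$. It contains $\Sym^{m-1}N_\Q\otimes A$ as the image of numerically trivial cycles, and it maps onto $\Sym^mN_\Q$. By Proposition \ref{algebraic} ii), $\Phi$ is diagonalizable on $W_\C$ and its eigenvalues have a common sign. They are positive, as we see on $\Sym^mN_\Q$.

Let $\lambda_\pm\in N_{\mathbb R}$ be eigenvectors of $\gamma_i$ with eigenvalues $\mu^{\pm1}$, where $\mu>1$. The subspaces $\lambda_\pm^{m-1}\otimes A_\C$ are stable. So $\Phi$ is diagonalizable on $A_\C$, and for each eigenvalue $\nu$ both $\nu\mu^{m-1}$ and $\nu\mu^{1-m}$ lie in $[\mu^{1-m},\mu^{m-1}]$. This forces $\nu=1$.

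Now let $i=0$ and $b=[\mathcal E_x]$. The object $\Phi\mathcal E_x$ has Mukai vector $v$. Its class differs from $b$ by an element $a\in V$ with $\bar a=0$. Let $A'$ be the space of all such elements. For $z\in J(\Sym^{m-1}V\cdot A')$, the specialization of $z$ to $Y_0$ is homologically trivial, so $z$ is numerically trivial. The argument above therefore shows that $\Phi$ acts trivially on $A'$ as well. The vector $v^{m-1}\otimes b$ lies in $W$ and is killed by $(\Phi-1)^2$. Since $\Phi$ is diagonalizable on $W_\C$, it is fixed. Thus $a=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
The equivalence $\Phi_f$ is a product of elements of $\widehat\Gamma$ over $\gamma_1,\dots,\gamma_k$, so it acts trivially on $A$. Let $x$ be as in Lemma \ref{moduli} ii), and put $a=[\mathcal E_{f(x)}]-[\mathcal E_x]\in A$. Then $\Phi_f^j[\mathcal E_x]=[\mathcal E_x]+ja$ for all $j$. Taking $j$ with $g^j=\gamma_0$, Lemma \ref{weights} gives $a=0$. By Lemma \ref{moduli} iii), $[f(x)]=[x]$ in $\CH_0(X_K)$.

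The variety $X_K$ and the map $f$ are defined over a countable subfield of $K$. We can choose the local coordinates of $x$ in $R$ algebraically independent over that subfield. Then $x$ is a generic point, so $f$ acts trivially on $\CH_0(X_K)$. By Lemma \ref{moduli} i), this is the statement for the geometric generic fibre of the $P$-polarized family. It specializes to $X$.
\end{proof}

\section{Proof of Theorem \ref{A} and its corollaries}\label{proof}
\begin{proof}[Proof of Theorem \ref{A}]
Let $L=\NS X$. If $L$ has rank one then $f=\id$, and rank two is Proposition \ref{two}. Assume that the rank is at least three, and let $\pi$ be as in Proposition \ref{algebraic} i). The elements of $\Spin(L)$ that fix every zero-cycle form an algebraic subgroup $\mathbf H$.

Let $P\subset L$ be a primitive anisotropic plane containing an ample class. Let $X'$ be a very general $P$-polarized deformation of $X$. We claim that $Z_g$ acts trivially on $\CH_0(X')$ for some $g\neq1$ in the infinite cyclic group $G(P)$. If $\Bir(X')$ is finite, this follows from Proposition \ref{Zg} i) and ii). If it is infinite, it contains a nontrivial element of $G(P)$, and Proposition \ref{two} applies.

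By Proposition \ref{Zg} iii), $Z_g$ acts trivially on $\CH_0(X)$. So $\mathbf H$ contains $\tilde g^2$, and hence the one-dimensional torus $\Spin(P)$. As $P$ varies, the Lie algebras $\bigwedge^2P_\Q$ span $\so(L_\Q)$. Therefore $\mathbf H=\Spin(L)$. It follows that $f$ acts on $\CH_0(X)$ as $\pm\id$, and the sign is $+$ because $f$ preserves degrees.
\end{proof}

\begin{proof}[Proof of Corollary \ref{square}]
The action on $\sigma$ and the two signs define a homomorphism from $\Bir(X)$ to a finite abelian group. Its kernel acts trivially by Theorem \ref{A}. It contains $f^2$ whenever $f^*\sigma=\pm\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{involution}]
By \cite[Theorem 1.7]{LYZ} we may assume that the coinvariant lattice of $f$ in the Mukai lattice $\Lambda$ is $E_8(-2)$. It is negative definite, so $f$ fixes $v$ and acts trivially on the discriminant group. Its rank is even, so $f$ has determinant $1$. Theorem \ref{A} applies.
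\end{proof}

\end{document}
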